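\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Theorem}[Thm]{\sc Theorem}
\newtheorem{Corollary}[Thm]{\sc Corollary}
\newtheorem{Proposition}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}

\renewcommand{\AA}{{\mathbb A}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cExt}{{\mathcal E}xt}
\newcommand{\HIG}[1]{\operatorname{MinHIG}^{#1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Local freeness and restriction to the boundary\\ for logarithmic Higgs bundles}
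\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Langer's theorem that, in positive characteristic,
a semistable logarithmic Higgs bundle with vanishing discriminant stays
semistable on a boundary component and deforms there to a Higgs bundle of
the same kind. The local freeness theorem on which it rests is proved by
following the lengths of $\Ext$ modules at one point along a Higgs--de Rham
sequence. This needs neither induction on the dimension nor restriction to
hypersurfaces.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. We fix a
smooth projective $k$-variety $X$ of dimension $n$, an ample divisor $H$, a
simple normal crossing divisor $D$, and a lifting of the pair $(X,D)$ to
$W_2(k)$. For a class $\mu\in H^2_{\rm et}(X,\QQ_l)$, $l\ne p$, we write
$\HIG{\mu}(X,D)$ for the category of slope $H$-semistable logarithmic Higgs
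bundles $(E,\theta)$ of rank $r\le p$ with $c_1(E)=r\mu$ and
$\Delta(E)H^{n-2}=0$.

Let $\imath:Y\hookrightarrow X$ be a component of $D$ and put
$D^Y=(D-Y)|_Y$. Restricting $(E,\theta)$ to $Y$ gives a module $E_Y$ over
$\Sym^{\bullet}\imath^*T_X(\log D)$, which is a Higgs bundle on $(Y,D^Y)$
only if its residue vanishes. We treat Higgs fields ($\lambda=0$) and
integrable connections ($\lambda=1$) together, and we call the restricted
objects $\LL_Y^{\lambda}$-modules. Our aim is to give a simple proof of the
following theorem of A.~Langer.

\begin{Theorem}\label{main}
Assume that $n\ge 2$. Let $E$ be a vector bundle of rank $r\le p$ with
$\Delta(E)H^{n-2}=0$, and let $\nabla$ be a slope $H$-semistable logarithmic
$\lambda$-connection on $E$. Put $\mu=c_1(E)/r$. Then the following hold.
\begin{enumerate}
\item We have $\ch(E)=r\exp(\mu)$, and the $\LL_Y^{\lambda}$-module $E_Y$ is
slope $H_Y$-semistable.
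\item $E_Y$ deforms to an object of $\HIG{\mu_Y}(Y,D^Y)$. More precisely,
$E_Y$ has a filtration by subbundles whose associated graded is such an
object. This object is the fibre at $t=0$ of a locally free family over
$\AA^1$ whose fibre at $t\ne0$ is $(E_Y,t^r\nabla)$.
\item If $\lambda=0$ and the residue of $E_Y$ is nilpotent, then $E_Y$ has a
filtration by submodules with all factors in $\HIG{\mu_Y}(Y,D^Y)$.
\end{enumerate}
\end{Theorem}

The case $\lambda=0$, $\mu=0$ is \cite[Theorem 0.1]{La4}. The case of
arbitrary $\mu$ is the precise form given in \cite[Theorem 3.9 and
Corollary 3.11]{La4} (see Remark \ref{example}). For the applications to
semipositivity we refer to \cite[Section 4]{La4}.

The main difficulty is that the sheaves in a Higgs--de Rham sequence are a
priori only torsion free. In \cite{La4} their local freeness is proved by
induction on $n$. The induction uses restriction theorems for Higgs sheaves,
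liftable hypersurfaces through a given point, the Hodge index and Lefschetz
theorems, and a separate argument along $D$. Semistability of $E_Y$ is then
obtained from the inverse Cartier transform on the total space of the normal
bundle of $Y$. The later paper \cite{La5} extends local freeness to singular
varieties, again by induction on the dimension and restriction to
hypersurfaces.

We replace all these steps with two observations. First, at a point of
codimension $c\ge 3$ where a sheaf $M$ has an isolated singularity, the number
$$e(M)=\sum_{i=1}^{c-2}\length\Ext^i(M,\cO)$$
does not change under reflexivization, does not drop on passing to an
associated graded, and is multiplied by $p^c$ under Frobenius pullback. The
reflexive hulls in a Higgs--de Rham sequence form a bounded family up to
twist, so $e$ must vanish, and this forces local freeness. Second, logarithmic
vector fields preserve the ideal of $Y$. So a quotient of $E_Y$ is just a
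torsion quotient of $E$, and it can be carried along the sequence without
leaving $X$.

Besides standard facts we use three results, all of which are also used in
\cite{La4}: the construction of the inverse Cartier transform, the existence
of Simpson's filtration, and boundedness for reflexive sheaves. No result of
\cite{La4} or \cite{La5} is assumed, but we borrow several ideas. Higgs--de
Rham sequences are due to Lan, Sheng and Zuo \cite{LSZ2}. Playing their
boundedness against the growth of degrees and Chern classes is the method of
\cite{La3}. Taking reflexive hulls at each step and twisting by powers of the
determinant are taken from \cite{La4}. Lemma \ref{local}(4) is a variant of
\cite[Lemma 1.12]{La4}, and its splitting argument appears in
\cite[1.4]{La5}. The use of $e$ is similar in spirit to the proof by Fitting
ideals that $F$-divided sheaves are locally free (see \cite{dS}).

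\medskip

Section 1 collects the three results above and some elementary lemmas.
Local freeness is proved in Section 2, and Theorem \ref{main} in Section 3.

\subsection*{Notation}

All sheaves are coherent and all filtrations are finite. We write
$\Omega=\Omega_X(\log D)$ and $T=\Omega^*$, and $F$ denotes the absolute
Frobenius morphism. For $\lambda\in\{0,1\}$, a \emph{$\lambda$-connection} is
an integrable $k$-linear map $\nabla:E\to E\otimes\Omega$ with
$\nabla(fs)=f\nabla s+\lambda s\otimes df$. A Higgs field $\theta$ is
\emph{nilpotent} if for some $N$ every product of $N$ operators
$\theta_{\xi}$, $\xi\in T$, vanishes. It has \emph{level $<p$} if one can take
$N=p$.

Semistable means torsion free and slope semistable with respect to $H$ (or
$H_Y$), tested on invariant subsheaves. The slope $\mu_H=c_1H^{n-1}/\rk$ is
defined for every sheaf of positive rank. Chern classes are taken in
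$l$-adic cohomology, and $\Delta=c_1^2-2r\ch_2$ for a sheaf of rank $r$. On
a curve we read $\Delta(E)H^{n-2}$ as $0$. The equality $\ch(E)=r\exp(\mu)$
says that $c_i(E)=\binom{r}{i}\mu^i$ for all $i$, and it implies
$\Delta(E)=0$.

\section{Preliminaries}

\subsection{Logarithmic Higgs sheaves}

A decreasing filtration $S^{\bullet}$ of $(E,\nabla)$ is \emph{Griffiths
transverse} if $\nabla S^i\subset S^{i-1}\otimes\Omega$. Then $\nabla$ induces
a Higgs field on $\Gr_SE$. This field lowers the degree by one, so it is
nilpotent. We need the following result, \cite[Theorem 5.5]{La2}.

\begin{Theorem}\label{Simpson}
A sheaf with a semistable $\lambda$-connection has a Griffiths transverse
filtration, called Simpson's filtration, whose associated graded Higgs sheaf
is semistable. In particular, the associated graded is torsion free.
\end{Theorem}

We call a Higgs sheaf \emph{admissible} if it is semistable, nilpotent and of
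rank $\le p$. Such a sheaf has level $<p$, because commuting nilpotent
operators on its generic fibre can be simultaneously triangularized. Its
reflexive hull is again admissible.

The next estimate is well known (cf. \cite[Lemma 5]{La3}).

\begin{Lemma}\label{mumax}
There is a constant $b$ such that $\mu_{\max,H}(G)\le\mu_H(G)+b$ for the
underlying sheaf of every admissible $G$.
\end{Lemma}

\begin{proof}
Embed $\Omega$ into $\cO_X(aH)^{\oplus N}$ with $a\ge0$. A nonzero proper term
$G'$ of the Harder--Narasimhan filtration of the sheaf $G$ is not
$\theta$-invariant, so there is a nonzero map $G'\to(G/G')(aH)$. Hence
consecutive slopes of the filtration differ by at most $aH^n$, and
$b=(p-1)aH^n$ works.
\end{proof}

\subsection{The inverse Cartier transform}

We recall the functor $C^{-1}$ of Ogus--Vologodsky \cite{OV} and Schepler
\cite{Sc} in the explicit form of \cite{LSZ1} and \cite[Appendix]{LSYZ}.

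Cover the lifting of $X$ by charts with \'etale coordinates $x_1,\dots,x_n$
in which the lifting of $D$ is given by a product of coordinates. On the
chart $U_{\alpha}$ lift $F$ by $x_i\mapsto x_i^p$. The differential of this
lifting divided by $p$ is a map $\zeta_{\alpha}:F^*\Omega\to\Omega$, and
$\zeta_{\alpha}(F^*dx_i)=x_i^{p-1}dx_i$. The forms $\zeta_{\alpha}(F^*\omega)$
are closed. By \cite{DI} the differences of the liftings give an additive
cocycle $h_{\alpha\beta}:F^*\Omega\to\cO_X$ with
$(\zeta_{\alpha}-\zeta_{\beta})(F^*\omega)=d\,h_{\alpha\beta}(F^*\omega)$ for
$\omega\in\Omega$. For a Higgs sheaf $(G,\theta)$ of level $<p$ one defines
$C^{-1}G$ by gluing
$$\bigl(F^*G|_{U_{\alpha}},\ \nabla_{\rm can}+\zeta_{\alpha}(F^*\theta)\bigr)
\qquad\text{along}\qquad
\sum_{i<p}\frac{h_{\alpha\beta}(F^*\theta)^i}{i!}.$$
The operators $F^*\theta_{\xi}$ commute with each other and with
$\nabla_{\rm can}$, and any product of $p$ of them is zero. Nothing else about
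$G$ is needed to see that the local connections are integrable and glue. So
the construction applies for every $p$, and also to sheaves with torsion.

Thus $C^{-1}$ is locally the functor $F^*$, and $C^{-1}(G,0)=F^*G$ globally.
As $F$ is flat, $C^{-1}$ is exact and preserves torsion freeness and
reflexivity.

\begin{Lemma}\label{class}
Let $Z$ be $X$ or a component of $D$. Let $G$ be a Higgs sheaf of level $<p$
on $(X,D)$ which is an $\cO_Z$-module. Then
$\ch_i((C^{-1}G)_Z)=p^i\ch_i(G)$ on $Z$ for all $i$.
\end{Lemma}

\begin{proof}
On such sheaves the functor $G\mapsto(C^{-1}G)_Z$ is locally $F_Z^*$, so it is
exact. It equals $F_Z^*$ if $\theta=0$. Since $G$ has a filtration by Higgs
subsheaves with $\theta=0$ on the factors, $(C^{-1}G)_Z$ and $F_Z^*G$ have the
same class in the Grothendieck group of $Z$. Finally, $F_Z^*$ multiplies
$\ch_i$ by $p^i$, by the splitting principle.
\end{proof}

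The following lemma is also known (see \cite{La2}, \cite{LSZ2}).

\begin{Lemma}\label{Cartier-ss}
If $G$ is admissible, then the connection $C^{-1}G$ is semistable.
\end{Lemma}

\begin{proof}
Let $V'\subset C^{-1}G$ be a saturated invariant subsheaf. At the generic
point $\eta$, the field $\partial_i=\partial/\partial x_i$ acts by
$\nabla_{{\rm can},\partial_i}+x_i^{p-1}F^*\theta_{\partial_i}$. By Jacobson's
formula the $p$-th power of this operator is
$$(x_i^{p-1}F^*\theta_{\partial_i})^p+
\partial_i^{p-1}(x_i^{p-1})F^*\theta_{\partial_i}=-F^*\theta_{\partial_i}.$$
So $V'_{\eta}$ is invariant under $F^*\theta$, and hence under
$\nabla_{\rm can}$. By Cartier descent \cite[Theorem 5.1]{Ka} we have
$V'_{\eta}=F^*G'_{\eta}$ for a saturated Higgs subsheaf $G'\subset G$. The
subsheaves $V'$ and $C^{-1}G'$ are saturated and agree at $\eta$, so they are
equal. Thus $\mu_H(V')=p\mu_H(G')\le p\mu_H(G)=\mu_H(C^{-1}G)$.
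\end{proof}

For admissible $G$ we can therefore use Simpson's filtration to define
$$BG:=\Gr_SC^{-1}(G^{**}).$$
This is an admissible Higgs sheaf of the same rank, and
$\ch_i(BG)=p^i\ch_i(G^{**})$. The sequence $G,BG,B^2G,\dots$ is the
\emph{Higgs--de Rham sequence} of $G$.

\subsection{Bounded families}

The following theorem is a special case of \cite[Theorem 4.4]{La1}. That
result fixes the first two coefficients of the Hilbert polynomial and bounds
the third from below, and our assumptions do this by Riemann--Roch.

\begin{Theorem}\label{bounded}
The reflexive sheaves $E$ on $X$ with fixed rank and first Chern class, with
$\Delta(E)H^{n-2}\le0$, and with $\mu_{\max,H}(E)$ at most a fixed constant,
form a bounded family.
\end{Theorem}

A bounded family has finitely many Chern characters and Hilbert polynomials,
and all its members are quotients of one bundle $\cO_X(-aH)^{\oplus N}$. The
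kernels, images and cokernels of maps between members of bounded families
form bounded families \cite[Proposition 1.2]{Gro}. In particular, so do the
direct summands of the members.

\begin{Lemma}\label{Ext-bounded}
Let $\{E_m\}$ be a bounded family of sheaves, all locally free at the points
of codimension $<c$. Let $x\in X$ be a point of codimension $c$. Then for
$0<i\le n$ the length of $\cExt^i(E_m,\cO_X)_x$ is bounded independently of
$m$.
\end{Lemma}

\begin{proof}
Write all the $E_m$ as quotients of one bundle. The kernels form a bounded
family, so we can repeat this. We get resolutions of the $E_m$ by vector
bundles which do not depend on $m$, although the maps do. Dualizing, we see
that the sheaves $\cExt^i(E_m,\cO_X)$ form a bounded family. Their supports
have dimension $\le n-c$. So the length at $x$ is at most the coefficient of
$t^{n-c}/(n-c)!$ in the Hilbert polynomial, which takes finitely many values.
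\end{proof}

\subsection{A local criterion for freeness}

Let $A$ be a regular local ring of characteristic $p$ and dimension $c\ge3$.
For a finite $A$-module $M$ which is locally free on the punctured spectrum we
set
$$e(M)=\sum_{i=1}^{c-2}\length\Ext^i_A(M,A)<\infty.$$

\begin{Lemma}\label{local}
Let $M$ be a finite $A$-module with a filtration such that $\Gr M$ is torsion
free and locally free on the punctured spectrum. Then
\begin{enumerate}
\item $e(M)\le e(\Gr M)$,
\item $e(M^{**})=e(M)$,
\item $e(F^*M)=p^ce(M)$,
\item if $M$ is reflexive and $e(\Gr M)=0$, then $\Gr M$ is free.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) follows from the long exact $\Ext$ sequence. So does (2), since $M^{**}/M$
has finite length and hence $\Ext^i(M^{**}/M,A)=0$ for $i<c$. For (3),
flatness of $F$ gives $\Ext^i(F^*M,A)=F^*\Ext^i(M,A)$. The exact functor $F^*$
takes the residue field to a module of length $p^c$, so it multiplies all
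lengths by $p^c$.

We prove (4) by induction on the number of nonzero factors. Let $S$ be the
smallest nonzero term of the filtration and put $Q=M/S$. Since $Q$ is torsion
free, $S$ is reflexive. So $S$ has depth $\ge 2$ and projective dimension
$d\le c-2$. As $\Ext^d(S,A)\ne0$ and $e(S)=0$, we get $d=0$, i.e., $S$ is
free. By (1) we have $e(Q)=0$, so $\Ext^1(Q,S)=0$ and $M\simeq S\oplus Q$.
Therefore $Q$ is reflexive, and the induction hypothesis applies to it.
\end{proof}

\section{Local freeness}

In this section $n\ge1$ is arbitrary. We prove local freeness for all terms of
the Higgs--de Rham sequence at once.

\begin{Theorem}\label{free}
Let $E$ be a reflexive sheaf of rank $r$ with $\Delta(E)H^{n-2}\le0$. Assume
that $E$ has a filtration such that $\Gr E\simeq G_1\oplus\dots\oplus G_s$ as
$\cO_X$-modules, where the $G_j$ are admissible Higgs sheaves of slope
$\mu_H(E)$. Put $W_m=\bigoplus_jB^mG_j$ for $m\ge0$. Then
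\begin{enumerate}
\item all the $W_m$ are locally free, and hence so is $E$,
\item there are line bundles $L_m$ such that the family $\{W_m\otimes L_m\}$
is bounded,
\item $\ch(G_j)=\rk G_j\cdot\exp(c_1(E)/r)$ for all $j$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $V_0=E$ and $V_{m+1}=C^{-1}(W_m^{**})$. Each $V_m$ is reflexive and has a
filtration with associated graded $W_m$, and $V_{m+1}$ is locally isomorphic
to $F^*(W_m^{**})$.

\medskip

\emph{Step 1. Boundedness.} Put $\delta_m=\Delta(W_m^{**})H^{n-2}$. Let
$\tau_m\ge0$ be the $H$-degree of the codimension $2$ cycle of $W_m^{**}/W_m$.
Lemma \ref{class} and additivity of $\ch$ give
\begin{equation}\label{delta}
\delta_0=\Delta(E)H^{n-2}-2r\tau_0,\qquad
\delta_{m+1}=p^2\delta_m-2r\tau_{m+1}.
\end{equation}
So $\delta_m\le0$ for all $m$. Since $c_1(W_m)=p^mc_1(E)$, the line bundles
$L_m=(\det E)^{-\lfloor p^m/r\rfloor}$ make $c_1(W_m\otimes L_m)$ take finitely
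many values. All the summands $(B^mG_j)^{**}$ of $W_m^{**}$ are admissible and
have the same slope. By Lemma \ref{mumax} and Theorem \ref{bounded}, the
family $\{W_m^{**}\otimes L_m\}$ is bounded.

\medskip

\emph{Step 2. Points of codimension $\le2$.} The discriminant is invariant
under twisting, so the $\delta_m$ take finitely many values. If one of them
were negative, then by (\ref{delta}) they would tend to $-\infty$. Hence
$\delta_m=0$, and then $\tau_m=0$, for all $m$. So at every point of
codimension $\le2$ the sheaf $W_m$ is reflexive, and therefore free.

\medskip

\emph{Step 3. Points of higher codimension.} Suppose that (1) fails. Among all
points at which some $W_m$ is not free, choose a point $x$ of the smallest
codimension $c$. By Step 2 we have $c\ge3$. All the $W_m$ are locally free on
the punctured spectrum of $\cO_{X,x}$, so we can apply Lemma \ref{local} to
the stalks at $x$. It gives
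$$e(W_{m+1})\ \ge\ e(V_{m+1})\ =\ p^c\,e(W_m^{**})\ =\ p^c\,e(W_m).$$
But the numbers $e(W_m)=e(W_m^{**}\otimes L_m)$ are bounded, by Step 1 and
Lemma \ref{Ext-bounded}. So they all vanish. As $V_m$ is reflexive, Lemma
\ref{local}(4) shows that every $W_m$ is free at $x$, a contradiction. This
proves (1), and (2) follows from Step 1.

\medskip

\emph{Step 4. Chern classes.} Fix $j$ and consider the classes
$$\gamma_m=\ch(B^mG_j)\cdot\exp(-c_1(W_m)/r).$$
They do not change when both sheaves are twisted by $L_m$. Since
$B^mG_j\otimes L_m$ is a direct summand of $W_m\otimes L_m$, it follows from
(2) that they take finitely many values. By (1) all the $B^mG_j$ are
reflexive, so the component of $\gamma_m$ in $H^{2i}$ is $p^{im}$ times that
of $\gamma_0$. Hence these components vanish for $i>0$, which is (3).
\end{proof}

As a consequence we recover \cite[Theorem 2.1]{La4}.

\begin{Corollary}\label{factors}
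Let $E$ be a reflexive sheaf of rank $r$ with $\Delta(E)H^{n-2}\le0$. Assume
that $E$ has a filtration whose factors have rank $\le p$ and slope
$\mu_H(E)$, and carry semistable $\lambda$-connections. Then every factor $G$
is locally free and $\ch(G)=\rk G\cdot\exp(c_1(E)/r)$.
\end{Corollary}

\begin{proof}
Refine the filtration by Simpson's filtrations of its factors and apply
Theorem \ref{free}.
\end{proof}

\section{Restriction to the boundary}

From now on $n\ge2$ and $Y$ is a component of $D$, with ideal $I_Y$. The
lifting of $(X,D)$ induces one of $(Y,D^Y)$, so Section 2 applies to this pair
too.

An \emph{$\LL_Y^{\lambda}$-module} is a sheaf with a $\lambda$-connection on
$(X,D)$ which is annihilated by $I_Y$. Its rank, slope and semistability are
taken on $Y$. For $\lambda=0$ this is the same as a module over
$\Sym^{\bullet}\imath^*T$. Since $T$ preserves $I_Y$, for every
$\lambda$-connection $(E,\nabla)$ the restriction $E_Y=E/I_YE$ is a quotient
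of $(E,\nabla)$ and an $\LL_Y^{\lambda}$-module.

\subsection{Semistability}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $E_0=\Gr_SE$ be the associated graded of Simpson's filtration, and put
$E_m=B^mE_0$. By Theorem \ref{free} with $s=1$ we have $\ch(E)=r\exp(\mu)$,
all the $E_m$ are locally free, and a family of twists $\{E_m\otimes L_m\}$ is
bounded. In particular, $E_{m+1}=\Gr_SC^{-1}E_m$.

Let $Q$ be a quotient $\LL_Y^{\lambda}$-module of $E_Y$ of positive rank. We
must show that $\mu_{H_Y}(Q)\ge\mu_{H_Y}(E_Y)$. We construct Higgs quotients
$E_m\to Q_m$ annihilated by $I_Y$. The image of $S^{\bullet}$ in $Q$ is
Griffiths transverse, and we let $Q_0$ be its associated graded. Given $Q_m$,
the connection $(C^{-1}Q_m)_Y$ is a quotient of $C^{-1}E_m$. We give it the
image of Simpson's filtration and put
$$Q_{m+1}=\Gr\,(C^{-1}Q_m)_Y.$$
By Lemma \ref{class}, $Q_m$ has the same rank as $Q$ and
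$c_1(Q_m)=p^mc_1(Q)$ on $Y$. Hence
$$\mu_{H_Y}(Q_m\otimes L_m)-\mu_{H_Y}((E_m\otimes L_m)_Y)
=p^m\bigl(\mu_{H_Y}(Q)-\mu_{H_Y}(E_Y)\bigr).$$
By boundedness, all the $Q_m\otimes L_m$ are quotients of one bundle
$\cO_Y(-aH)^{\oplus N}$, so their slopes are bounded from below. The second
term on the left takes finitely many values. So the right hand side is bounded
from below as $m\to\infty$, which gives the required inequality.
\end{proof}

\subsection{The residue}

If $x_1$ is a coordinate defining $Y$, then
$\varepsilon=x_1\partial/\partial x_1$ restricts to a canonical section of
$\imath^*T$, and we have an exact sequence
$$0\to\cO_Y\,\varepsilon\to\imath^*T\to T_Y(\log D^Y)\to0.$$
The \emph{residue} of an $\LL_Y^{\lambda}$-module is $R=\nabla_{\varepsilon}$.
It is an endomorphism of the module, because $\varepsilon(\cO_X)\subset I_Y$
and $[\varepsilon,T]\subset I_YT$. The modules with $R=0$ are precisely the
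$\lambda$-connections on $(Y,D^Y)$.

\begin{Proposition}\label{kernels}
Let $M$ be a semistable locally free $\LL_Y^0$-module of rank $r\le p$ with
$c_1(M)=r\eta$, $\Delta(M)H_Y^{n-3}=0$ and nilpotent residue $R$. Put
$K_j=\ker R^j$, so that $0=K_0\subset K_1\subset\dots\subset K_r=M$. Then the
nonzero factors $K_j/K_{j-1}$, and also their direct sum, are objects of
$\HIG{\eta}(Y,D^Y)$.
\end{Proposition}

\begin{proof}
The module $M/K_j\simeq\im R^j$ is both a quotient and a submodule of $M$. So
it is torsion free, and it has the same slope as $M$ unless it is zero. Hence
the nonzero factors $K_j/K_{j-1}$ are semistable of that slope. Their residues
vanish, so they are semistable Higgs sheaves on $(Y,D^Y)$. By Corollary
\ref{factors}, applied on $Y$, each of them is locally free with Chern
character equal to its rank times $\exp(\eta)$. Their direct sum has the same
properties, and it has rank $r\le p$.
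\end{proof}

Part (3) of Theorem \ref{main} follows from part (1) and this proposition.

\subsection{The deformation}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We saw that $E_0=\Gr_SE$ is locally free. So $S^{\bullet}$ restricts to a
filtration $S_Y^{\bullet}$ of $E_Y$ with associated graded
$M=(E_0)_Y=\bigoplus M^i$. By part (1) applied to $E_0$, the $\LL_Y^0$-module
$M$ is semistable and $\ch(M)=r\exp(\mu_Y)$. Its residue $R$ lowers the degree
by one. So $R$ is nilpotent and the submodules $K_j=\ker R^j$ are graded. By
Proposition \ref{kernels},
$$M':=\bigoplus_jK_j/K_{j-1}$$
is an object of $\HIG{\mu_Y}(Y,D^Y)$.

It remains to merge the two filtrations. For $i\in\ZZ$ and $0\le u<r$, let
$P^{ri+u}\subset S_Y^i$ be the preimage of $K_{r-u}\cap M^i$. Then
$P^{\bullet}$ is a decreasing filtration of $E_Y$ with $\Gr_PE_Y=M'$. As the
$K_j$ are submodules of $M$, we have $\nabla_{\xi}P^w\subset P^{w-r}$ for
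$\xi\in T$, and the induced maps on $\Gr_PE_Y$ form the Higgs field of $M'$.
The Rees module
$$\cM=\bigoplus_wP^w\,t^{-w}\subset E_Y[t,t^{-1}]$$
is a vector bundle on $Y\times\AA^1$, because $M'$ is locally free. It is
preserved by $t^r\nabla$. Its fibre at $t\ne0$ is $(E_Y,t^r\nabla)$, and its
fibre at $t=0$ is $M'$.
\end{proof}

\begin{Remark}\label{example}
Part (3) needs the assumption on the residue. For example, take
$X=\PP^1\times\PP^1$, $D=\{0,\infty\}\times\PP^1$ and
$(E,\theta)=(\cO_X,dx/x)$. Then $E_Y$ has rank one and nonzero residue. So in
general the filtration in \cite[Corollary 3.11]{La4} is not a filtration by
submodules. It is constructed there by refining a Griffiths transverse
filtration, and it is to be understood as in part (2).
\end{Remark}

\begin{Remark}
The proof of semistability uses only that $Y$ is smooth and that $T$ preserves
$I_Y$, and it works for every polarization of $Y$. So it applies without
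change to every positive-dimensional component of an intersection of
components of $D$. It also applies to $X$ itself, where it shows that
$\HIG{\mu}(X,D)$ does not depend on $H$.
\end{Remark}

\end{document}
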